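\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\PPint}{\mathring{\mathfrak{P}}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Peak}{\mathrm{Peak}}
\newcommand{\SolA}{\mathit{Sol}(A_{n-1})}
\newcommand{\SolB}{\mathit{Sol}(B_n)}
\newcommand{\SolD}{\mathit{Sol}(D_n)}

\begin{document}

\title[A direct approach to the peak algebra]{A direct approach to the peak
algebra\\ and its description in types B and D}
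\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguiar, Bergeron and Nyman proved that the sums of permutations with a given
peak set span a unital subalgebra $\PP_n$ of the descent algebra of type A,
and that erasing signs maps the descent algebras of types B and D onto
$\PP_n$. We give a short proof which uses no earlier result, not even
Solomon's theorem. Both images come from a single count of signs, whose
outcome is triangular with respect to inclusion of sets. Closure under
products comes from a matrix representation of the descent algebra of type A
in which $\PP_n$ is the block triangular part. The corner entry of the matrix
yields the ideal of interior peaks and the quotient $\PP_{n-2}$.
\end{abstract}

\maketitle

\section*{Introduction}

Read a permutation $u\in\calS_n$ as the word $0\,u_1\ldots u_n$. Its descents
are the positions after which the word falls, and its peaks are the positions
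where it turns from rising to falling. Solomon~\cite{Sol} showed, for every
finite Coxeter group, that adding up the elements with a given descent set
produces a basis of a subalgebra of the group algebra. Building on work of
Stembridge~\cite{Ste97}, Nyman~\cite{Nym} obtained a non-unital algebra
$\PPint_n$ in the same way from the peaks other than $1$. Aguiar, Bergeron and
Nyman then admitted peaks at $1$. Their main theorem~\cite[Theorem 4.2]{ABN}
says that the resulting space $\PP_n$ is a subalgebra of $\SolA$, and that the
maps $\varphi$ and $\psi$ which erase signs are surjections
\[\SolB\xrightarrow{\ \varphi\ }\PP_n\xleftarrow{\ \psi\ }\SolD\,.\]

The proof in~\cite{ABN} computes $\varphi$ on one basis by tabulating the
local shapes of signed permutations, and on a second basis by a further count.
It gets surjectivity from the second formula and a lexicographic order, reaches
type D through Mahajan's map $\SolB\to\SolD$, and deduces closure under
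products from Solomon's theorem. Closure was later reproved by
Petersen~\cite{Pet07} with enriched $P$-partitions, and by Aguiar, Novelli and
Thibon~\cite{ANT} with noncommutative symmetric functions; the latter paper
also treats type B. We know of no second proof for type D. For $\PPint_n$
there is a short argument of Schocker~\cite{Sch}, modeled on elementary proofs
of Solomon's theorem~\cite{Atk,BL}.

Here we prove the whole theorem from the definitions, which are recalled in
Section~\ref{S:notation}. The proof has two independent halves.

Section~\ref{S:signs} finds the two images. Each descent of a signed
permutation is decided by one sign, so the signed permutations over $u$ with a
given descent set can be counted one position at a time, in either type. The
answer is already triangular for inclusion of sets. No second basis, auxiliary
order or map from type B to type D is needed. For a reader who grants
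Solomon's theorem, as~\cite{ABN} does, the proof ends with
Corollary~\ref{C:images}.

Section~\ref{S:products} proves closure directly. An element $f$ of $\SolA$
determines a matrix $(f_{ij})$ through the relations
\[(1-s_i)f=\sum_j f_{ij}(1-s_j)\,,\]
where the $s_i$ are the elementary transpositions. These matrices multiply as
the elements do, and $f$ lies in $\PP_n$ exactly when $f_{1j}=0$ for all
$j>1$. This gives the main theorem (Theorem~\ref{T:main}).

Section~\ref{S:ideal} is a by-product. The entry $f_{11}$ defines a morphism
$\PP_n\to\PP_{n-2}$ with kernel $\PPint_n$, which recovers the exact sequence
of~\cite{ABN}. We also obtain $\PPint_n$ as an image from types B and D.

The sources of the ideas we borrow are given in Remarks~\ref{R:signs}
and~\ref{R:products}.

\section{Descents and peaks}\label{S:notation}

We assume $n\geq 2$, the smaller cases being trivial, and write
$[n]=\{1,\ldots,n\}$ and $[0,n-1]=\{0,\ldots,n-1\}$. A permutation
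$u\in\calS_n$ is the word $u_1\ldots u_n$, and $(uv)_j=u_{v_j}$. Let
$s_i=(i,i+1)$. Then $s_iu$ arises from $u$ by exchanging the letters $i$ and
$i+1$, and $us_j$ by exchanging the letters in positions $j$ and $j+1$. The
coefficient of $u$ in $f\in\Q\calS_n$ is denoted by $f(u)$.

\begin{defi}
For $u\in\calS_n$, put $u_0=0$ and
\begin{align*}
\Des(u)&=\{j\in[n-1]\mid u_j>u_{j+1}\}\,,\\
\Peak(u)&=\{j\in[n-1]\mid u_{j-1}<u_j>u_{j+1}\}\,.
\end{align*}
Let $\SolA$ be the space of all $f\in\Q\calS_n$ such that $f(u)$ depends only
on $\Des(u)$, and $\PP_n$ the space of those such that $f(u)$ depends only on
$\Peak(u)$.
\end{defi}

A peak is a descent $j$ such that $j-1$ is not a descent. Hence
$\PP_n\subseteq\SolA$. Also $1\in\PP_n$, because only the identity has no
peaks. Let $\calF_n$ be the family of subsets of $[n-1]$ without two
consecutive elements. Every peak set lies in $\calF_n$, and $F\in\calF_n$ is
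the peak set of $\prod_{p\in F}s_p$. So $\PP_n$ has the basis
\[P_F=\sum_{\Peak(u)=F}u\,,\qquad F\in\calF_n\,.\]
In what follows, $F$ always ranges over $\calF_n$.

A \emph{signing} of $u$ is a word $w_1\ldots w_n$ with $w_j=\pm u_j$. The
signings of all permutations form the group $\calB_n$, and those with an even
number of negative letters form the subgroup $\calD_n$. Erasing signs gives
morphisms $\varphi:\Q\calB_n\to\Q\calS_n$ and $\psi:\Q\calD_n\to\Q\calS_n$.

\begin{defi}\label{D:signed}
For $w\in\calB_n$, consider the set $\{i\in[0,n-1]\mid w_i>w_{i+1}\}$. We call
it $\Des_B(w)$ if $w_0$ is taken to be $0$, and $\Des_D(w)$ if $w_0$ is taken
to be $-w_2$. For $J\subseteq[0,n-1]$, let
\[Y^B_J=\sum_{\substack{w\in\calB_n\\ \Des_B(w)=J}}w
\qquad\text{and}\qquad
Y^D_J=\sum_{\substack{w\in\calD_n\\ \Des_D(w)=J}}w\,.\]
The $Y^B_J$ span $\SolB$ and the $Y^D_J$ span $\SolD$.
\end{defi}

These are the descent algebras of~\cite{ABN}, where the index $0$ of type D is
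named $1'$.

\section{From descents of signings to peaks}\label{S:signs}

Define the set of \emph{turns} of $J\subseteq[0,n-1]$ by
\[T(J)=\{p\in[n-1]\mid \text{exactly one of $p-1$ and $p$ belongs to $J$}\}\,.\]
Every subset of $[n-1]$ is $T(J)$ for some $J$: leave $0$ out of $J$, and then
decide on $1,2,\ldots,n-1$ in succession.

We use one observation throughout this section.
\begin{equation}\tag{$\ast$}
\parbox{0.8\textwidth}{If $|a|>|b|$, then $a>b$ when $a$ is positive and $a<b$
when $a$ is negative, whatever the sign of $b$.}
\end{equation}

\begin{prop}\label{P:B}
For every $J\subseteq[0,n-1]$,
\[\varphi(Y^B_J)=\sum_{F\subseteq T(J)}2^{\#F}P_F\,.\]
\end{prop}

\begin{proof}
Fix $u$ with peak set $F$. We count its signings $w$ with $\Des_B(w)=J$. Say
that the index $i\in[0,n-1]$ is \emph{controlled} by whichever of the positions
$i$, $i+1$ holds the larger letter of $u$. This is never position $0$. By
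$(\ast)$, exactly one of the two signs at that position makes $i$ a descent,
and the other signs play no role.

There are $n$ indices and $n$ positions $1,\ldots,n$. A position controls at
most two indices, and it controls two exactly when it is a peak. Hence exactly
$\#F$ positions control none, and their signs are free. A position controlling
one index has exactly one sign compatible with $J$. At a peak $p$, one sign
makes $p$ a descent and not $p-1$, and the other sign does the opposite. So $p$
has one compatible sign if $p\in T(J)$, and none otherwise. The count is
therefore $2^{\#F}$ if $F\subseteq T(J)$, and $0$ if not.
\end{proof}

For instance, if $u=2431$ then the indices $0,1,2,3$ are controlled by the
positions $1,2,2,3$, and the sign at position $4$ is free.

\begin{prop}\label{P:D}
For every $J\subseteq[0,n-1]$,
\[\psi(Y^D_J)=
\begin{cases}
\displaystyle\sum_{1\in F\subseteq T(J)}2^{\#F-1}P_F & \text{if }1\in T(J)\,,\\[16pt]
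\displaystyle\sum_{F\subseteq T(J)}2^{\#F}P_F & \text{if }1\notin T(J)\,.
\end{cases}\]
\end{prop}

\begin{proof}
Fix $u$ with peak set $F$. By $(\ast)$, the set $\Des_D(w)$ does not depend on
the sign of the letter $\pm1$ of $w$. So we may count all signings of $u$ with
$\Des_D(w)=J$ and divide by $2$.

If $1\in F$, then $|w_1|>|w_2|$, so $-w_2>w_1$ means that $0>w_1$. Thus
$\Des_D(w)=\Des_B(w)$, and the count is that of type B. It vanishes unless
$1\in T(J)$.

If $1\notin F$, then $|w_1|<|w_2|$, so each of $-w_2>w_1$ and $w_1>w_2$ means
that $w_2<0$. Thus the count vanishes if $1\in T(J)$. If $1\notin T(J)$, the
condition at index $0$ repeats the one at index $1$ and can be dropped. In type
B, position $1$ controlled index $0$ and no other, so its sign is now free.
The count is twice that of type B.
\end{proof}

\begin{coro}\label{C:images}
$\varphi(\SolB)=\psi(\SolD)=\PP_n$.
\end{coro}

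\begin{proof}
Both images lie in $\PP_n$ by the formulas above. Given $F\in\calF_n$, choose
$J$ with $T(J)=F$. In either type, the image of $Y_J$ is a non-zero multiple of
$P_F$ plus a combination of elements $P_G$ with $G\subsetneq F$. By induction
on $\#F$, every $P_F$ lies in both images.
\end{proof}

\begin{rems}\label{R:signs}
\leavevmode
\begin{enumerate}
\item The two formulas are those of~\cite[Propositions 3.2 and 3.6]{ABN}, and
the first resembles~\cite[Proposition 3.5]{Ste97}. The plan of counting the
signings of a fixed permutation, with $\#F$ free signs, comes from~\cite{ABN}.
Reading descents off by $(\ast)$ is familiar from proofs of
$\gamma$-positivity for the Eulerian polynomials of types B and D;
see~\cite{Ste08} and~\cite[Chapter 13]{Pet15}.
\item The main saving is in Corollary~\ref{C:images}: the same triangularity
settles both types on the original basis. In type B, other triangular systems
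are used in~\cite{ABN} and~\cite[Section 1]{ANO}.
\end{enumerate}
\end{rems}

\section{Products in the peak algebra}\label{S:products}

We first describe $\PP_n$ by means of left multiplication.

\begin{lemm}\label{L:moves}
Consider the following conditions on $f\in\Q\calS_n$:
\begin{itemize}
\item[(a)] $f(s_iu)=f(u)$ whenever the letters $i$ and $i+1$ are not adjacent
in $u$;
\item[(b)] $f(s_1u)=f(u)$ whenever $u$ begins with neither $12$ nor $21$.
\end{itemize}
Then $f\in\SolA$ if and only if \textup{(a)} holds, and $f\in\PP_n$ if and only
if \textup{(a)} and \textup{(b)} hold.
\end{lemm}

\begin{proof}
The exchange in (a) preserves the descent set. The exchange in (b) preserves
the peak set: larger letters compare with $1$ and $2$ in the same way, and
neither $1$ nor $2$ can stand at a peak unless the word begins with $21$. So
the conditions are necessary.

Assume (a), and let $u\neq v$ have the same descent set. Choose a descent $i$
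of $vu^{-1}$. The positions that hold $i$ and $i+1$ in $u$ hold letters in the
opposite order in $v$, so these positions are not adjacent. Hence $s_iu$ has
the same descent set and the same coefficient as $u$, while
$v(s_iu)^{-1}=vu^{-1}s_i$ has fewer inversions than $vu^{-1}$. By induction,
$f(u)=f(v)$. Write $f(J)$ for the coefficient of the permutations with descent
set $J$.

Assume (b) as well. If $J=\Des(u)$ differs from $\Peak(u)$, there is $j\geq2$
with $j-1,j\in J$ and $j+1\notin J$. Form $v$ from $u$ by writing $21$ in
positions $j,j+1$ and replacing the other letters by $3,\ldots,n$ in the same
relative order. Then $\Des(v)=J$ and $\Des(s_1v)=J\setminus\{j\}$, so
$f(J)=f(J\setminus\{j\})$ by (b). This step does not change the peak set.
Repeating it gives $f(u)=f(\Peak(u))$, so $f\in\PP_n$.
\end{proof}

For $i,j\in[n-1]$, let
\[C_{ij}=\{u\in\calS_n\mid u_j=i,\ u_{j+1}=i+1\}\,.\]
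Clearly $C_{ij}C_{jk}\subseteq C_{ik}$, and $s_iu=us_j$ for $u\in C_{ij}$.

\begin{lemm}\label{L:matrix}
An element $f\in\Q\calS_n$ lies in $\SolA$ if and only if there are
$f_{ij}\in\Q C_{ij}$ such that
\begin{equation}\label{E:matrix}
(1-s_i)f=\sum_{j}f_{ij}(1-s_j)\qquad\text{for all }i\in[n-1]\,.
\end{equation}
In this case
\begin{equation}\label{E:entries}
f_{ij}=\sum_{u\in C_{ij}}\bigl(f(u)-f(s_iu)\bigr)\,u\,,
\end{equation}
and $f\in\PP_n$ if and only if $f_{1j}=0$ for all $j>1$.
\end{lemm}

\begin{proof}
For any $f$ we have
\[(1-s_i)f=\sum_u\bigl(f(u)-f(s_iu)\bigr)(u-s_iu)\,,\]
summed over the $u$ in which $i$ stands to the left of $i+1$. These differences
$u-s_iu$ are linearly independent. The letters $i$ and $i+1$ are adjacent in
such a $u$ exactly when $u$ lies in some $C_{ij}$, and then
$u-s_iu=u(1-s_j)$. So \eqref{E:matrix} is solvable exactly when (a) holds, and
the only solution is~\eqref{E:entries}. Given (a), condition (b) says that
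$f_{1j}=0$ for $j>1$. Now apply Lemma~\ref{L:moves}.
\end{proof}

We can now prove the theorem of Aguiar, Bergeron and Nyman.

\begin{thm}\label{T:main}
The space $\PP_n$ is a unital subalgebra of the algebra $\SolA$, and
\[\varphi(\SolB)=\psi(\SolD)=\PP_n\,.\]
\end{thm}

\begin{proof}
Let $f,g\in\SolA$. Applying~\eqref{E:matrix} twice,
\[(1-s_i)fg=\sum_jf_{ij}(1-s_j)g
=\sum_k\Bigl(\sum_jf_{ij}g_{jk}\Bigr)(1-s_k)\,,\]
and the inner sum lies in $\Q C_{ik}$. By Lemma~\ref{L:matrix}, $fg\in\SolA$ and
\begin{equation}\label{E:product}
(fg)_{ik}=\sum_jf_{ij}g_{jk}\,.
\end{equation}
If $f,g\in\PP_n$, then $(fg)_{1k}=f_{11}g_{1k}=0$ for $k>1$, so $fg\in\PP_n$.
We saw in Section~\ref{S:notation} that $1\in\PP_n$, and the images were found
in Corollary~\ref{C:images}.
\end{proof}

\begin{rems}\label{R:products}
\leavevmode
\begin{enumerate}
\item The description of descent classes by the exchanges in (a) goes back to
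Tits. It underlies the proofs of Solomon's theorem by Atkinson~\cite{Atk} and
by Blessenohl and Laue~\cite{BL}; see~\cite[Section 1.2]{BH} for an account
and~\cite{Bia} for a recent related treatment. Our use of~\eqref{E:matrix} is
a linear form of Atkinson's involution on factorizations.
\item The closest earlier work is~\cite[Section 4]{Sch}. Schocker allows the
exchange of $1$ and $2$ in every permutation, and so characterizes $\PPint_n$
inside $\SolA$ by the equation $s_1f=f$ (in our conventions). The device of
placing $21$ at the end of a run of descents belongs to that argument;
see~\cite[Corollary 1.4]{BH}. What we add is the restricted exchange (b), which
gives the unital algebra, and its reading as triangularity of a matrix. We have
not found these in the literature.
\end{enumerate}
\end{rems}

\section{The ideal of interior peaks}\label{S:ideal}

The same tools give the results of~\cite[Section 5]{ABN} on $\PPint_n$ stated
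below. They are not needed for Theorem~\ref{T:main}.

\begin{defi}
Let $\PPint_n$ be the space of all $f\in\Q\calS_n$ such that $f(u)$ depends
only on $\Peak(u)\setminus\{1\}$. For $F\in\calF_n$ with $1\notin F$, let
$\mathring P_F$ be the sum of the $u$ with $\Peak(u)\setminus\{1\}=F$.
\end{defi}

Thus $f=\sum a_FP_F$ lies in $\PPint_n$ if and only if
\begin{equation}\label{E:interior}
a_F=a_{\{1\}\cup F}\qquad\text{whenever }1,2\notin F\,,
\end{equation}
and in that case $f=\sum_{1\notin F}a_F\mathring P_F$.

\subsection{The quotient by the ideal}

For $v\in\calS_{n-2}$, let $v'$ be the word obtained by adding $2$ to each
letter. We identify $\calS_{n-2}$ with the subgroup $C_{11}$ through
$v\mapsto12v'$. By convention $\PP_0=\PP_1=\Q$ and
$\calF_0=\calF_1=\{\emptyset\}$.

\begin{thm}\label{T:ideal}
The map $\pi(f)=f_{11}$ is a morphism of algebras from $\PP_n$ onto
$\PP_{n-2}$, with kernel $\PPint_n$. In particular, $\PPint_n$ is a two-sided
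ideal of $\PP_n$.
\end{thm}

\begin{proof}
By~\eqref{E:entries} and~\eqref{E:product}, $\pi:\PP_n\to\Q\calS_{n-2}$ is a
morphism of algebras. If $v$ has peak set $G$, then $12v'$ has peak set
$G+2=\{p+2\mid p\in G\}$, and $21v'$ has peak set $\{1\}\cup(G+2)$.
So~\eqref{E:entries} gives
\[\pi\Bigl(\sum_Fa_FP_F\Bigr)
=\sum_{G\in\calF_{n-2}}\bigl(a_{G+2}-a_{\{1\}\cup(G+2)}\bigr)P_G\,.\]
The sets $G+2$ are precisely the members of $\calF_n$ that avoid $1$ and $2$.
Hence the image is $\PP_{n-2}$ and the kernel is described
by~\eqref{E:interior}.
\end{proof}

This is~\cite[Theorem 5.7]{ABN}, with the same map $\pi$. The proof there goes
through a multiplication rule for $\SolB$.

\subsection{The ideal as an image from types B and D}

In either type, and for $a\in\{0,1\}$, let $I^a$ be the span of the elements
$Y_J+Y_{\{a\}\cup J}$ with $a\notin J$. Equivalently, $I^a$ is spanned by the
sums $\sum_{K\subseteq J}Y_K$ with $a\in J$. In the notation of~\cite{ABN},
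$I^0=I^0_n$ and $I^0+I^1=I^{0,1}_n$ in type B, while $I^0+I^1=I^{1',1}_n$ in
type D.

\begin{prop}
In both types, erasing signs maps each of $I^0$ and $I^0+I^1$ onto $\PPint_n$.
\end{prop}

\begin{proof}
Let $a\notin J$, and let $f$ be the image of $Y_J+Y_{\{a\}\cup J}$. The sets
$T(J)$ and $T(\{a\}\cup J)$ agree outside $\{1,2\}$, and exactly one of them
contains $1$. Let $1,2\notin F$, and apply Propositions~\ref{P:B}
and~\ref{P:D}. If $F\not\subseteq T(J)$, neither $P_F$ nor $P_{\{1\}\cup F}$
occurs in $f$. Otherwise both have coefficient $2^{\#F+1}$ in type B, and both
have coefficient $2^{\#F}$ in type D. So $f\in\PPint_n$ by~\eqref{E:interior}.

Given $F$ with $1\notin F$, take $a=0$ and choose $J$ with $0\notin J$ and
$T(J)=F$. Then $T(\{0\}\cup J)=\{1\}\cup F$, so $f$ is a positive multiple of
$\mathring P_F$ plus a combination of elements $\mathring P_G$ with
$G\subsetneq F$. Induction on $\#F$ shows that $I^0$ maps onto $\PPint_n$.
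\end{proof}

\end{document}
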